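\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm,graphicx,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\calS}{\mathcal S}
\newcommand{\calP}{\mathcal P}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Gap}{\mathrm{Gap}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Route}{\mathsf{Route}}
\newcommand{\Half}{\mathsf{Half}}
\newcommand{\Loose}{\mathsf{Loose}}
\newcommand{\Solve}{\mathsf{Solve}}

\title{Bandit No-Regret Dynamics in Arbitrary Network\\ Congestion Games in Quasi-Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Bandit no-regret dynamics are known to reach approximate Nash equilibria of congestion games in polynomially many rounds. Among networks, however, they could be run efficiently only on directed acyclic graphs. We give an algorithm for \emph{every} network. A round takes quasi-polynomial time on directed graphs and polynomial time on undirected graphs. With $n$ agents and $m$ edges, the regret against an adaptive adversary is $\tilde O(nm^{13/3}T^{2/3})$. If all agents use the algorithm, the average Nash gap of the paths actually played is at most $\epsilon$ after $\tilde O(n^3m^{13}/\epsilon^3)$ rounds. This answers the question of Dadi, Panageas, Skoulakis, Viano and Cevher for undirected networks, and for directed ones up to a quasi-polynomial factor. The result holds even though the exploration basis required by earlier methods is NP-hard to construct in directed graphs. Its core is a recursive search that finds a nearly shortest path from approximate total costs of simple paths. We also show that the graph structure is essential: there are congestion games with polynomial-time best responses in which bandit learning is NP-hard.
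\end{abstract}

\section{Introduction}

In a network congestion game, each of $n$ agents chooses a path from her origin to her destination in a graph with $m$ edges. The price of an edge depends on how many agents use it. A pure Nash equilibrium always exists \cite{Ros73}. A basic question is whether the agents can reach one by themselves under \emph{bandit feedback}, where each sees only the total cost of her own path. Their learning rule should also have \emph{no regret}, so that an agent is protected when the others do not follow it.

Cui et al.\ \cite{Cui22} gave decentralized bandit dynamics that converge in polynomially many rounds. Panageas et al.\ \cite{Pan23} combined convergence with no regret when individual edge costs are observed. Dadi et al.\ \cite{Dadi24} obtained both properties under bandit feedback. Their algorithm takes polynomial time per round on directed acyclic graphs (DAGs) and exponential time in general. They closed with the following problem.

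\medskip
\noindent\textbf{Open Question (\cite{Dadi24}).} \emph{Beyond DAGs, for which congestion games can a bandit algorithm have no regret, converge to Nash equilibrium at a polynomial rate, and run in polynomial time?}
\medskip

The first case to consider is that of networks with cycles, since road and communication networks have them. Here the known approach meets a real obstacle. Efficient bandit algorithms explore with a \emph{spanner}, a small set of strategies of which every strategy is a linear combination \cite{AK04}. A spanner of the simple paths reveals which edges lie on some simple origin--destination path. In a directed graph, deciding this is NP-complete \cite{FHW80}. Optimizing a signed linear function over the paths is NP-hard even in undirected graphs.

To our knowledge, no subexponential-time algorithm was known for directed graphs even for \emph{one} agent facing \emph{fixed} unknown costs. Dijkstra's algorithm solves that problem as soon as the costs are revealed.

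\subsection{Our Contribution and Techniques}

We show that a spanner is not needed.

\medskip
\noindent\textbf{Informal Theorem.} \emph{For every network congestion game there is a bandit algorithm with regret $\tilde O(nm^{13/3}T^{2/3})$ whose self-play reaches $\epsilon$-approximate pure Nash equilibria in $\tilde O(n^3m^{13}/\epsilon^3)$ rounds. A round takes time $m^{O(\log(mT))}$ on directed graphs and polynomial time on undirected graphs.}
\medskip

\begin{table}[h]
\centering
\caption{Algorithms with bandit feedback in network congestion games.}
\smallskip
\resizebox{\textwidth}{!}{
\begin{tabular}{lccl}
\hline
Method & Regret & Rounds to $\epsilon$-NE & Efficient implementation\\
\hline
Awerbuch--Kleinberg \cite{AK04} & $\mathrm{poly}(m)\,T^{2/3}$ & not established & DAGs\\
Maiti et al.\ \cite{Mai25} & $\tilde O(\mathrm{poly}(m)\sqrt T)$ & not established & DAGs\\
Cui et al.\ \cite{Cui22} & not established & $\mathrm{poly}(n,m)/\epsilon^6$ & not given\\
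Dadi et al.\ \cite{Dadi24} & $\tilde O(\mathrm{poly}(m)\,T^{4/5})$ & $n^{13.5}m^{13}/\epsilon^5$ & DAGs\\
This work & $\tilde O(nm^{13/3}T^{2/3})$ & $\tilde O(n^3m^{13}/\epsilon^3)$ & DAGs, all undirected graphs (polynomial);\\
&&& all directed graphs (quasi-polynomial)\\
\hline
\end{tabular}}
\end{table}

With full information, an efficient best response already gives an efficient no-regret algorithm \cite{KV05}. Our second result shows that there is no such reduction under bandit feedback. The theorem above therefore has to use the structure of paths.

\medskip
\noindent\textbf{Informal Theorem.} \emph{There are congestion games with polynomial-time exact best responses in which bandit no-regret learning is NP-hard. Even if a spanner is supplied, regret $\mathrm{poly}(m)\,T^{\theta}$ with $\theta<2/3$ is NP-hard to achieve.}

\begin{remark}
For directed graphs our running time is quasi-polynomial, and we do not know whether it can be made polynomial. The hardness results concern games that are not network games. They do not show that $T^{2/3}$ is optimal for networks.
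\end{remark}

\noindent\textbf{Our Techniques.} The central problem is to find a shortest path when only complete simple paths can be evaluated. Two partial paths ending at the same vertex can be compared if they have a common continuation. In a DAG they always do. With cycles, each may block every continuation of the other, and dynamic programming cannot decide which to discard.

We guess the midpoint of an optimal path and try to keep its second half unblocked. Suppose that every path found so far exceeds the optimum by at least $\Delta$. A path that enters the second half and then returns to the first crosses the midpoint forward twice. By recursing on instances of half the length, either crossing can be turned into a complete path. Each crossing therefore costs about $\Delta$ extra, and the path that makes both has excess about $2\Delta$. Hence a solver with a \emph{weaker} guarantee than the one we want can recognize the partial paths that block the second half. Each recursive call either halves the length or relaxes the accuracy by a constant factor, so the depth is logarithmic.

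This search evaluates quasi-polynomially many paths, but the agent does not play them. She predicts their costs from a small basis of known paths, and enlarges the basis whenever the search meets a path she cannot predict. This happens only $O(m^2\log m)$ times, which keeps the regret and the number of rounds polynomial.

\subsection{Related Work}

\noindent\textbf{Online Learning and Nash Equilibrium.} The closest works are \cite{Cui22,Pan23,Dadi24}. Dong et al.\ \cite{Dong24} obtain $T^{4/5}$ rates in potential games. Michou et al.\ \cite{MKF26} prove last-iterate convergence in symmetric congestion games with semi-bandit feedback. Our use of rare random revisions follows the payoff-based dynamics of \cite{MYAS09}. Monitoring one's regret and switching to a robust algorithm is also a known device \cite{BS12,MKF26}.

\smallskip
\noindent\textbf{Bandits and Online Learning.} Awerbuch and Kleinberg \cite{AK04} introduced barycentric spanners and the exchange argument of Lemma~\ref{lem:updates}. They handle cycles by letting the learner play walks, which reduces the problem to a DAG. Walks that revisit a vertex are not strategies of the game studied here. Kakade et al.\ \cite{KKL09} and Hazan et al.\ \cite{HHLL18} obtain $T^{2/3}$ regret from an oracle for nonnegative costs, assuming that a spanner is given. From \cite{KKL09} we take the idea of playing a strategy that costs no more than an infeasible iterate. Guessing a midpoint and recursing goes back to Savitch \cite{Sav70}; see also \cite{CP05}.

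\smallskip
\noindent\textbf{Existence and Complexity of Equilibria.} In network congestion games, computing a pure equilibrium is PLS-complete \cite{FPT04} and computing a mixed one is CLS-complete \cite{APY26}. These results concern very high accuracy and are compatible with rates polynomial in $1/\epsilon$.

\section{Preliminaries and Results}

\subsection{Congestion games}

Let $G=(V,E)$ be a directed or undirected graph with $m\ge2$ edges and no isolated vertices. \emph{All paths are simple.} We identify a path with its indicator vector in $\{0,1\}^m$, and write $|p|$ for its number of edges and $c(p)=\ip cp$ for its cost. The strategy space $\calS_i$ of agent $i$ is the nonempty set of paths from her origin $o_i$ to her destination $d_i\neq o_i$.

In a profile $p=(p_1,\dots,p_n)$, let $\ell_e(p)$ be the number of agents using edge $e$. Each of them pays $c_e(\ell_e(p))\in[0,1]$ for it. Let $C_i(p)$ be the total cost of agent $i$, and define
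\[
\Gap(p)=\max_i\Big[C_i(p)-\min_{q\in\calS_i}C_i(q,p_{-i})\Big].
\]
The profile is an \emph{$\epsilon$-approximate pure Nash equilibrium} if $\Gap(p)\le\epsilon$. For mixed profiles, $\Gap$ is defined with expected costs. Rosenthal's potential $\Phi(p)=\sum_e\sum_{j=1}^{\ell_e(p)}c_e(j)$ lies in $[0,nm]$. When one agent changes her path, $\Phi$ changes by the change in her cost \cite{Ros73}.

\subsection{Bandit Dynamics in Congestion Games}

Fix an agent and drop the index $i$. In round $t$ an adversary chooses $c^t\in[0,1]^m$, knowing everything that happened before round $t$. The agent plays a random path $p^t\in\calS$ and observes only $l^t=\ip{c^t}{p^t}$. In the game, $c^t_e=c_e(\ell_e(p^t_{-i})+1)$. The regret on an interval $I$ of rounds is
\[
\Reg(I)=\sum_{t\in I}l^t-\min_{q\in\calS}\sum_{t\in I}\ip{c^t}{q}.
\]
An agent knows $G$, her own terminals, $n$, the horizon $T$ and a failure probability $\delta$. Agents do not communicate and use independent private randomness. Running times omit factors polynomial in the bit length of the numerical data, and $\tilde O$ hides powers of $\log(nmT/\delta)$.

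\subsection{Our Results}

Our algorithm is \emph{Audited Best Response with Lazy Spanners} (ABR-LS, Algorithm~1).

\begin{theorem}[No-Regret]\label{thm:regret}
Against any adaptive adversary, ABR-LS satisfies $\Reg([1,T])\le\tilde O(nm^{13/3}T^{2/3})$ with probability at least $1-\delta$.
\end{theorem}

Here $n$ is only a tuning parameter. A learner who cares about regret alone can set $n=1$.

\begin{theorem}[Convergence to Nash]\label{thm:nash}
If all agents use ABR-LS, then with probability at least $1-\delta$ the realized profiles satisfy
\[
\sum_{t=1}^T\Gap(p^t)\le\tilde O(nm^{13/3}T^{2/3}).
\]
The same bound holds for the mixed profiles from which they are drawn.
\end{theorem}

\begin{corollary}
For $T=\tilde O(n^3m^{13}/\epsilon^3)$ large enough, with probability at least $1-\delta$ the average gap is at most $\epsilon$. Then, for every $\kappa\in(0,1)$, all but $\kappa T$ of the profiles played are $(\epsilon/\kappa)$-approximate pure Nash equilibria.
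\end{corollary}

\begin{theorem}[Running time]\label{thm:time}
A round of ABR-LS takes time $m^{O(\log(mT))}$ on any directed graph. It takes polynomial time on any undirected graph and on any DAG.
\end{theorem}

The directed case rests on the following result, which is the main technical contribution.

\begin{theorem}[Shortest paths from path costs]\label{thm:search}
Let $G$ be a directed graph with unknown costs $c\in[0,1]^m$, and let $\nu>0$. Suppose an oracle $\val$ satisfies $|\val(p)-c(p)|\le\nu$ for every $o$--$d$ path $p$. There is a deterministic algorithm that queries only $o$--$d$ paths, runs in time $m^{O(\log(m+1/\nu))}$, and returns a path $q$ with $c(q)\le\min_{p\in\calS}c(p)+64m^2\nu$. The time bound holds whatever the oracle answers.
\end{theorem}

For the last result, strategies are arbitrary sets of resources, as in a general congestion game.

\begin{theorem}[Best responses do not suffice]\label{thm:hard}
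There are two families of succinctly described strategy spaces with the following properties. In both, a cheapest strategy can be computed in polynomial time for every nonnegative cost vector.
\begin{enumerate}
\item Suppose a (quasi-)polynomial-time bandit algorithm for the first family has, for every fixed cost vector, regret less than $T$ with probability $2/3$ at some horizon $T=\mathrm{poly}(m)$. Then SAT has a randomized (quasi-)polynomial-time algorithm.
\item The second family comes with an explicit spanner whose coefficients are $O(m)$. A polynomial-time bandit algorithm for it with expected regret $\mathrm{poly}(m)\,T^\theta$, for a constant $\theta<2/3$, implies $\mathrm{NP}=\mathrm{RP}$.
\end{enumerate}
\end{theorem}

With one agent, the sum of the gaps equals the regret. So part~1 applies to convergence to equilibrium as well.

Section~\ref{sec:alg} presents ABR-LS in terms of a solver, and Section~\ref{sec:solver} constructs the solver. Section~\ref{sec:proofs} proves Theorems~\ref{thm:regret} and~\ref{thm:nash}. Theorem~\ref{thm:hard} is proved in the Appendix.

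\section{Audited Best Response with Lazy Spanners}\label{sec:alg}

\subsection{Lazy Spanners}

A \emph{basis} is a matrix $B$ whose columns $b_1,\dots,b_r\in\calS$ are linearly independent, so $r\le m$. It need not span $\calS$. A path $p$ is \emph{covered} if $p=B\alpha(p)$ for some $\alpha(p)\in[-2,2]^r$.

An uncovered path $p$ is used to \emph{update} the basis. If $p$ lies outside the span of $B$, it is appended. Otherwise it replaces a column whose coefficient in $p$ exceeds $2$ in absolute value.

\begin{lemma}\label{lem:updates}
Any sequence of updates has length at most $U=m^2\log_2(2m)$.
\end{lemma}
\begin{proof}
The rank increases at most $m$ times. At each rank, $\det(B^\top B)$ is a positive integer, at most $m^m$ by Hadamard's inequality. A replacement multiplies it by more than $4$, so there are at most $\frac m2\log_2m$ replacements at each rank.
\end{proof}

\begin{definition}[Solver]\label{def:solver}
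Given a basis $B$, a vector $y\in\mathbb R^r$ and $\zeta>0$, call $c\in[0,1]^m$ \emph{consistent} if $\|B^\top c-y\|_\infty\le\zeta$. A \emph{solver} $\Solve(B,y,\zeta)$ returns a path $q\in\calS$ that is either uncovered or satisfies
\[
c(q)\le\min_{p\in\calS}c(p)+O(m^3\zeta)\qquad\text{for every consistent }c.
\]
\end{definition}

The minimum is over \emph{all} paths, including those outside the span of $B$.

To obtain no regret we use the polytope
\[
\mathcal A(B)=\{\alpha\in[-2,2]^r:\ \text{there is a unit $o$--$d$ flow within the edge capacities }B\alpha\ge0\}.
\]
It has a linear description of polynomial size once flow variables are added, and it contains $\alpha(p)$ for every covered $p$. Given $\alpha\in\mathcal A(B)$, decompose such a flow into paths and cycles and discard the cycles. This gives a distribution $\pi_\alpha$ on $\calS$ with
\begin{equation}\label{eq:dom}
\mathbb E_{p\sim\pi_\alpha}[c(p)]\le\ip c{B\alpha}\qquad\text{for all }c\ge0.
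\end{equation}

\subsection{The algorithm}

Let $\mathcal R=nm^{13/3}T^{2/3}$ and $\Lambda=4\ln(nmT/\delta)$. For a large absolute constant $C$, set
\[
\gamma=\frac{m^{7/3}}{nT^{1/3}},\qquad
\eta=\sqrt{\frac{\gamma}{mT}},\qquad
\zeta_L=2\sqrt{\frac{m^3L\Lambda}{\gamma}}+\frac{2m^2\Lambda}{\gamma},\qquad
\Theta=C\Lambda^2\mathcal R.
\]
If $T<64n^3m^{10}$ then $mT\le4\mathcal R$, and playing any fixed path satisfies Theorems~\ref{thm:regret} and~\ref{thm:nash}. So assume $T\ge64n^3m^{10}$. Substitution gives
\begin{equation}\label{eq:par}
n(m+1)\gamma\le\tfrac12,\qquad \gamma T\ge1,\qquad
\max\Big\{n^2m^2\gamma T,\ m^{11/2}\sqrt{T/\gamma},\ \frac{m^7}{\gamma},\ \frac{nm^4}{\gamma}\Big\}\le\mathcal R .
\end{equation}

Rounds are grouped into \emph{blocks} of $m$ consecutive rounds. Separately, each agent divides time into her own \emph{epochs}. A new epoch starts after each basis update and after a change of mode. For each epoch $I$ she keeps a regret estimate $g_I$, initially $0$. She also keeps the sum $\hat y^I=\sum_{t\in I}\hat y^t$ of the vectors defined below, over the rounds of $I$ played so far.

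\medskip
\noindent\textbf{Algorithm 1 (ABR-LS).} Start in \emph{best-response mode}, with any path $\bar p$ as the \emph{resting path} and as the only column of $B$. In each round $t$:
\begin{enumerate}
\item If a block begins, become \emph{active} for this block with probability $\gamma$.
\item With probability $\gamma$, \emph{probe}: play $b_j$ for a uniform $j\in[r]$, and let $\hat y^t$ be $rl^t/\gamma$ times the $j$th unit vector. Otherwise set $\hat y^t=0$ and play as follows.
\begin{itemize}
\item In best-response mode, play $b_j$ if active and this is round $j\le r$ of the block. Otherwise play $\bar p$.
\item In \emph{fallback mode}, sample from $\pi_{\alpha^t}$, where $\alpha^t$ minimizes $\ip{\hat y^I}{\alpha}+\|\alpha\|_2^2/(2\eta)$ over $\mathcal A(B)$.
\end{itemize}
\item \emph{Audit.} Add round $t$ to the current epoch $I$ and compute $q=\Solve(B,\hat y^I/T,\zeta_{|I|}/T)$. If $q$ is covered, the audit \emph{succeeds}: set $g_I=\sum_{t'\in I}l^{t'}-\ip{\hat y^I}{\alpha(q)}$. Otherwise update $B$ with $q$.
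\item If the sum of $g_I$ over all epochs exceeds $\Theta$, switch permanently to fallback mode.
\item \emph{Revise.} Suppose a block ends in best-response mode, and in this block the agent was active, did not probe and did not update $B$. Let $y$ list the observed costs of $b_1,\dots,b_r$ and compute $q=\Solve(B,y,1/(m^3T))$. If $q$ is covered, set $\bar p=q$. Otherwise update $B$ with $q$.
\end{enumerate}

A round consists of linear algebra, a convex quadratic program, a flow decomposition, and at most two solver calls with $\zeta\ge1/(m^3T)$. Theorem~\ref{thm:time} therefore follows from the solvers of the next section.

\section{Implementing the Solver in Arbitrary Networks}\label{sec:solver}

\subsection{Directed graphs}

We first prove Theorem~\ref{thm:search}. Juxtaposition denotes concatenation of paths, and a single vertex is a path with no edges.

\begin{definition}[Frame]
Let $A$ be a path from $o$ to $a$ and $Z$ a path from $z$ to $d$. A \emph{filling} of $(A,Z)$ is an $a$--$z$ path $M$ such that $AMZ$ is a (simple) path. The pair $(A,Z)$ is a \emph{frame} if it has a filling.
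\end{definition}

Given a frame, let $H$ be $G$ with the vertices of $A$ and $Z$ deleted, except for $a$ and $z$. The fillings are exactly the $a$--$z$ paths of $H$. Breadth-first search recognizes frames and finds a filling. Within a frame we write $\val(M)$ for $\val(AMZ)$. For any two fillings,
\begin{equation}\label{eq:cmp}
\val(M)\le\val(M')\quad\Longrightarrow\quad c(M)\le c(M')+2\nu .
\end{equation}

The procedure $\Route(A,Z,k,\tau)$ takes a frame, a power of two $k$ and a tolerance $\tau$. For paths $P$ from $a$ and $Y$ to $z$ in $H$, it makes two kinds of recursive calls:
\[
\Half(P,Y)=\Route(AP,\,YZ,\,k/2,\,\tau/2),\qquad
\Loose(P)=\Route(AP,\,Z,\,k,\,5\tau/4).
\]

\medskip
\noindent\textbf{Algorithm 2 ($\Route(A,Z,k,\tau)$).}
\begin{enumerate}
\item If $a=z$ or $\tau\ge m$, return any filling. If $k=1$, return a one-edge filling of least $\val$, or any filling if there is none.
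\item Let the pool $\calP$ contain only the trivial path $a$. Repeat $m$ times:
\begin{enumerate}
\item For each $P\in\calP$, compute $M_P=\Loose(P)$ and give $P$ the \emph{score} $\val(PM_P)$. \emph{Record} the filling $P\,\Half(P,z)$. For every suffix $Y$ of $M_P$, also record $\Half(a,Y)\,Y$.
\item For each pair of vertices $u,w$ of $H$ such that $w$ can reach $z$ in $H$:
\begin{itemize}
\item Sort the members of $\calP$ that end at $u$ by increasing score. Let $\mathcal L$ be the longest initial segment of this list such that some $w$--$z$ path of $H$ is vertex-disjoint from all its members. Fix such a path $X$.
\item For each suffix $Y$ of $X$, consider the $P\in\mathcal L$ for which $(AP,YZ)$ is a frame. If there are any, choose one minimizing $\val(P\,\Half(P,Y)\,Y)$ and \emph{mark} the path $P\,\Half(P,Y)$.
\end{itemize}
\item Add the marked paths and all their prefixes to $\calP$.
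\end{enumerate}
\item Return a recorded filling of least $\val$.
\end{enumerate}

The pool is closed under taking prefixes, and each member is a prefix of a filling. In particular, all calls in step 2(a) are made on frames.

\begin{lemma}\label{lem:depth}
Whatever the oracle answers, $\Route(A,Z,k,\tau)$ has recursion depth $O(\log(mk+mk/\tau))$, and each call does $\mathrm{poly}(m)$ work and makes $\mathrm{poly}(m)$ recursive calls.
\end{lemma}
\begin{proof}
An iteration marks at most one path for each triple $(u,w,Y)$, so the pool has polynomial size. A $\Half$ call halves $k$ and preserves $\tau/k$. A $\Loose$ call preserves $k$ and multiplies $\tau/k$ by $5/4$. The recursion has stopped once $k=1$ or $\tau/k\ge m$.
\end{proof}

\begin{lemma}\label{lem:route}
If $\tau\ge32k\nu$, then $\Route(A,Z,k,\tau)$ returns a filling $M$ such that $c(M)\le c(R)+\tau|R|$ for every filling $R$ with $|R|\le k$.
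\end{lemma}
\begin{proof}
Both kinds of calls preserve $\tau\ge32k\nu$, so we use induction over the recursion. Note that $2\nu\le\tau/16$. If $a=z$ the filling is unique. If $\tau\ge m$, every filling costs at most $\tau$. If $k=1$, use \eqref{eq:cmp}.

Otherwise let $R=(v_0,\dots,v_L)$ with $1\le L\le k$. Put $h=\lfloor L/2\rfloor$, and let $D_j$ be the cost of $(v_0,\dots,v_j)$. Since $c\ge0$, the sequence $D_j$ is nondecreasing. The halves
\[
R_1=(v_0,\dots,v_h),\qquad R_2=(v_h,\dots,v_L)
\]
have at most $k/2$ edges each. Suppose for contradiction that the output costs more than $D_L+\tau L$. By \eqref{eq:cmp},
\begin{equation}\label{eq:rec}
\text{every recorded filling costs more than }D_L+\tfrac{15}{16}\tau L .
\end{equation}
The following two claims hold for the pool at the start of every iteration.

\smallskip
\noindent\emph{Claim 1 (entering $R_2$ is expensive). If $P\in\calP$ meets $R_2$, then}
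\[
c(P)>D_h+\tfrac{15}{16}\tau L-\tfrac12\tau(L-h).
\]
Let $P'$ be the prefix of $P$ up to its first vertex $v_i$ on $R_2$. Then $P'\in\calP$, and $(v_i,\dots,v_L)$ fills $(AP',Z)$. By induction, the recorded filling $P'\,\Half(P',z)$ costs at most
\[
c(P')+D_L-D_i+\tfrac12\tau(L-i)\le c(P)+D_L-D_h+\tfrac12\tau(L-h).
\]
The claim follows from \eqref{eq:rec}.

\smallskip
\noindent\emph{Claim 2 (leaving $R_1$ is expensive). If $P\in\calP$ ends on $R_1$, then}
\[
c(M_P)>D_L-D_h+\tfrac{15}{16}\tau L-\tfrac12\tau h.
\]
Let $Y$ be the suffix of $M_P$ from its last vertex $v_i$ on $R_1$. Then $(v_0,\dots,v_i)$ fills $(A,YZ)$. By induction, the recorded filling $\Half(a,Y)\,Y$ costs at most $D_h+\frac12\tau h+c(M_P)$. Apply \eqref{eq:rec} again.

\smallskip
Call $P\in\calP$ \emph{good with index $j$}, for $j\le h$, if it ends at $v_j$ and $c(P)\le D_j+\frac9{16}\tau j$. The trivial path is good with index $0$. At the start of an iteration, take a good $P$ with the largest index $j$. We show that $j<h$ and that the iteration produces a good path with a larger index.

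\smallskip
\noindent\emph{The path $P$ has a low score.} The lower bound in Claim~1 equals $D_h+\frac7{16}\tau L+\frac12\tau h$, which is at least $D_h+\frac9{16}\tau h\ge c(P)$. So $P$ avoids $R_2$, and in particular $j<h$. It also avoids $v_{j+1},\dots,v_h$, since otherwise one of its prefixes would be good with a larger index. Hence $(v_j,\dots,v_L)$ fills $(AP,Z)$. By induction,
\[
c(PM_P)\le D_L+\tfrac9{16}\tau j+\tfrac54\tau(L-j)\le D_L+\tfrac{20}{16}\tau L .
\]

\noindent\emph{Every rival that blocks $R_2$ has a higher score.} Suppose $Q\in\calP$ ends at $v_j$ and meets $R_2$. Adding Claims~1 and~2 gives
\[
c(QM_Q)>D_L+\tfrac{30}{16}\tau L-\tfrac12\tau L=D_L+\tfrac{22}{16}\tau L .
\]
This exceeds $c(PM_P)+2\nu$, so by \eqref{eq:cmp} the score of $Q$ is strictly higher than that of $P$.

\smallskip
\noindent\emph{Progress.} Consider step 2(b) with $u=v_j$ and $w=v_h$. All members of the sorted list up to and including $P$ avoid the $w$--$z$ path $R_2$. Therefore $P\in\mathcal L$, and $X$ is disjoint from $P$.

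Let $Y$ be the suffix of $X$ from its last vertex $v_i$ in $\{v_{j+1},\dots,v_h\}$. This vertex exists because $X$ starts at $v_h$. Then $(v_j,\dots,v_i)$ fills $(AP,YZ)$ and has at most $k/2$ edges. By induction and \eqref{eq:cmp}, the path marked for $(u,w,Y)$ costs at most
\[
c(P)+D_i-D_j+\tfrac12\tau(i-j)+2\nu\le D_i+\tfrac9{16}\tau i .
\]
It ends at $v_i$, so it is good with index $i>j$.

\smallskip
Thus the largest index is at least $h$ at the start of iteration $h+1\le m$. But we showed that it is less than $h$ at the start of every iteration, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:search}]
Let $k$ be the power of two in $[m,2m)$. Run $\Route$ on the trivial frame $(o,d)$ with $\tau=32k\nu$. Lemma~\ref{lem:route} bounds the error by $\tau m\le64m^2\nu$, and Lemma~\ref{lem:depth} bounds the time.
\end{proof}

\begin{corollary}
On directed graphs there is a solver running in time $m^{O(\log(m+1/\zeta))}$.
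\end{corollary}
\begin{proof}
Run the algorithm of Theorem~\ref{thm:search} with $\nu=2m\zeta$, answering a covered query $p$ with $\ip y{\alpha(p)}$. If it queries an uncovered path, stop and return that path. Otherwise return its output $q$.

In the latter case, fix any consistent $c$. Every answer given was within $2m\zeta$ of $c(p)$. So the run coincides with a run on a valid oracle for $c$, and $c(q)\le\min_pc(p)+128m^3\zeta$.
\end{proof}

\subsection{Undirected graphs}

For $w\in\mathbb R^m$, the \emph{spread} of a set of paths is the difference between the largest and smallest values of $\ip wp$ on it. Maximizing $\ip wp$ over $\calS$ is NP-hard, but the spread can be approximated.

\begin{lemma}\label{lem:spread}
Given an undirected graph and $w\in\mathbb R^m$, one can compute in polynomial time a nonempty set $\mathcal T(w)\subseteq\calS$ such that the spread of $\calS$ is at most $O(m)$ times the spread $\rho$ of $\mathcal T(w)$.
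\end{lemma}
\begin{proof}
Add an edge $e_0$ between $o$ and $d$ and keep the biconnected block containing it. We may assume that there is more than one $o$--$d$ path. We use the tree of triconnected components of this block \cite{HT73}, rooted at the component containing $e_0$. The tree is computable in polynomial time, and its components have total size $O(m)$. Each component is a cycle, a bundle of parallel edges, or a simple $3$-connected graph. It has a parent edge ($e_0$ at the root), whose ends are its \emph{poles}. Each other edge is an edge of $G$ or a \emph{virtual} edge standing for a child.

A \emph{route} of a component is a path between its poles that avoids the parent edge. The $o$--$d$ paths are obtained by choosing a route at the root and, recursively, a route for every virtual edge used.

Fix a default route in each component, and give each virtual edge the weight of its default expansion. By telescoping, the weight of a path differs from that of the default path by a sum over the components it visits. Each term is the weight of the chosen route minus that of the default route. So the spread of $\calS$ is at most twice the sum, over components, of the spread of their routes.

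By biconnectivity, every non-parent edge lies on a route, which a flow computation finds. For a given component, fix routes in its ancestors that lead to it, and use defaults elsewhere. This \emph{lifts} its routes to $o$--$d$ paths and preserves their weight differences. We let $\mathcal T(w)$ consist of the lifts of the following routes.

In a cycle or a bundle, take all routes. Now consider a $3$-connected component with $N$ vertices. Among subgraphs that avoid the parent edge and have degree $1$ at the poles and degree $0$ or $2$ elsewhere, find one of maximum and one of minimum weight. After adding zero-weight loops at the non-poles, this is a weighted $f$-factor problem, solvable in polynomial time \cite{Sch03}. Each of the two subgraphs is a route $P$ together with at most $N/3$ disjoint cycles. Take both routes.

For each such cycle $K$, Menger's theorem gives three disjoint paths from $K$ to $P$, internally disjoint from both. Here $P$ has at least three vertices because the component is simple. These paths split $K$ into arcs of weights $w_1,w_2,w_3$. Any two of them give two routes, which leave $P$, go around $K$ in either direction, and rejoin $P$. Take all six routes.

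The three pairs have weight differences $w_1-w_2-w_3$, $w_2-w_1-w_3$ and $w_3-w_1-w_2$. Each is at most $\rho$ in absolute value, and they sum to $-w(K)$. So $|w(K)|\le3\rho$. Every route has weight between those of the two extreme subgraphs. Hence the routes of this component have spread at most $(2N+1)\rho$. Summing over components proves the lemma.
\end{proof}

In a DAG the lemma holds with $\mathcal T(w)$ consisting of a shortest and a longest path.

\begin{corollary}
On undirected graphs and on DAGs there is a polynomial-time solver.
\end{corollary}
\begin{proof}
Let $B^+$ be the pseudoinverse of $B$. Compute $\mathcal T(w)$ for every row $w$ of $B^+$ and of $\mathrm{Id}-BB^+$. If some path found is uncovered, return it.

Otherwise Lemma~\ref{lem:spread} shows that every path lies in the span of $B$ with coefficients $O(m)$. Any two consistent vectors then agree on every path up to $O(m^2\zeta)$. Find a consistent vector by linear programming and return a shortest path for it. If there is none, return $b_1$.
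\end{proof}

\section{Proofs of the Learning Guarantees}\label{sec:proofs}

We use two standard forms of Freedman's inequality \cite{Fre75}. Each fails with probability at most $2e^{-\Lambda}$.
\begin{itemize}
\item[(F1)] A sum of $L$ martingale differences, bounded by $b$ and with conditional variances at most $\sigma^2$, has absolute value at most $2\sigma\sqrt{L\Lambda}+2b\Lambda$.
\item[(F2)] Let $W$ be a sum of adapted variables in $[0,b]$, and let $\overline W$ be the sum of their conditional means. Then $W\le2\overline W+O(b\Lambda)$ and $\overline W\le2W+O(b\Lambda)$.
\end{itemize}
Each theorem uses at most $3nmT^2$ such events. They all hold with probability at least $1-\delta$, and we assume that they do.

\begin{lemma}[Audits are accurate]\label{lem:audit}
After every audit, $\sum_I|g_I-\Reg(I)|\le C_1\Lambda^2\mathcal R$. The sum is over the agent's epochs so far, and the constant $C_1$ does not depend on $C$.
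\end{lemma}
\begin{proof}
The coordinate $\hat y^t_j$ lies in $[0,m^2/\gamma]$. Its conditional mean is $\ip{c^t}{b_j}$ and its conditional variance is at most $m^3/\gamma$. Apply (F1) to each coordinate and each interval of rounds, stopping the martingale when the basis changes. This shows that at every audit, the vector $\frac1T\sum_{t\in I}c^t$ is consistent with the input of the solver.

If the audit succeeds with output $q$, then $\ip{\hat y^I}{\alpha(q)}$ is within $2m\zeta_{|I|}$ of $\sum_{t\in I}c^t(q)$. By Definition~\ref{def:solver}, $|g_I-\Reg(I)|=O(m^3\zeta_{|I|})$. A failed audit ends the epoch, and its round adds at most $m$ to the error.

There are at most $U+2=O(m^2\Lambda)$ epochs. By Cauchy--Schwarz and \eqref{eq:par},
\begin{equation}\label{eq:sum}
\sum_Im^3\zeta_{|I|}=O\Big(\Lambda m^{11/2}\sqrt{T/\gamma}+\Lambda^2m^7/\gamma\Big)=O(\Lambda^2\mathcal R).
\end{equation}
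\end{proof}

\subsection{Regret analysis (Proof of Theorem~\ref{thm:regret})}

We have $\Reg([1,T])\le\sum_I\Reg(I)$. Before the round in which the agent switches mode, $\sum_Ig_I\le\Theta$. By Lemma~\ref{lem:audit}, the epochs in best-response mode contribute at most $\Theta+C_1\Lambda^2\mathcal R+m$. By the same lemma, it remains to bound $\sum_Ig_I$ over the fallback epochs.

Truncate such an epoch $I$ at its last successful audit, and let $q$ be the output of that audit. (If there is none, $g_I=0$.) Then $\alpha(q)\in\mathcal A(B)$. Define $\alpha^t$ as in step~2 in probe rounds too. The standard bound for Follow the Regularized Leader \cite{SS12} gives
\[
\sum_{t\in I}\ip{\hat y^t}{\alpha^t-\alpha(q)}\le\frac{\|\alpha(q)\|_2^2}{2\eta}+\eta\sum_{t\in I}\|\hat y^t\|_2^2 .
\]
Writing $X_t=l^t-\ip{\hat y^t}{\alpha^t}$, we obtain
\[
g_I\le\sum_{t\in I}X_t+\frac{2m}{\eta}+\eta\sum_{t\in I}\|\hat y^t\|_2^2 .
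\]

The conditional mean of $\ip{\hat y^t}{\alpha^t}$ is $\ip{c^t}{B\alpha^t}$. By \eqref{eq:dom}, the conditional mean of $l^t$ is at most $\ip{c^t}{B\alpha^t}+\gamma m$. Also $|X_t|\le3m^2/\gamma$, and the conditional variance of $X_t$ is $O(m^4/\gamma)$. Set $X_t=0$ outside fallback mode and apply (F1) to every interval. This gives $\sum_{t\in I}X_t\le\gamma m|I|+O(m\zeta_{|I|})$.

By (F2) there are $O(\Lambda\gamma T)$ probes, each with $\|\hat y^t\|_2^2\le m^4/\gamma^2$. Summing over the $O(m^2\Lambda)$ fallback epochs and using \eqref{eq:par} and \eqref{eq:sum},
\[
\sum_Ig_I\le\gamma mT+O(\Lambda^2\mathcal R)+O\big(\Lambda m^{7/2}\sqrt{T/\gamma}\big)=O(\Lambda^2\mathcal R).
\]
This proves the theorem. \qed

\subsection{Convergence to Nash (Proof of Theorem~\ref{thm:nash})}

We first analyze the process with step~4 removed, and then show that step~4 would never have been triggered. An incomplete final block contributes at most $m^2$ and is ignored.

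In each block the agents toss $n(m+1)$ independent coins with bias $\gamma$: one activity coin and $m$ probe coins each. Put $\beta=n(m+1)\gamma\le\frac12$. Call a block \emph{solo for $i$} if the activity coin of agent $i$ is the only head.

Let $\Delta_j$ be the gap of the profile of resting paths at the start of block $j$, and let $i_j$ be an agent who attains it. Let $\chi_j$ indicate that block $j$ is solo for $i_j$. Given the past, this has probability at least $\gamma(1-\beta)\ge\gamma/2$. We follow the potential of the resting profile, which changes only when an active agent revises.

\smallskip
\noindent\emph{Solo blocks.} In a block that is solo for $i$, all other agents play their resting paths. Agent $i$ therefore observes $B^\top c$ exactly, where $c_e=c_e(\ell_e(\bar p_{-i})+1)$. Unless she updates her basis during the block, she moves to a path within $O(1/T)$ of a best response. The potential then decreases by at least her own gap minus $O(1/T)$. At most $nU$ solo blocks contain an update by the active agent, and in those the resting profile does not change.

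\smallskip
\noindent\emph{Other blocks.} Let $K_j$ be the number of active agents in block $j$ if it has at least two heads, and let $K_j=0$ otherwise. Revisions outside solo blocks raise the potential by at most $m\sum_jK_j$. Since $K_j\le n$ and $\mathbb E K_j\le n\gamma\beta$, (F2) gives $\sum_jK_j\le2n\gamma\beta T/m+O(n\Lambda)$.

\smallskip
The potential lies in $[0,nm]$, so
\[
\sum_j\Delta_j\chi_j\le nm+m\sum_jK_j+mnU+O(1)=O(n\gamma\beta T+nm^3\Lambda).
\]
Applying (F2) to $\Delta_j\chi_j\in[0,m]$ yields $\sum_j\Delta_j=O(n\beta T+nm^3\Lambda/\gamma)$.

By (F2), at most $2\beta T/m+O(\Lambda)$ blocks contain a head. In all other blocks the resting profile is played throughout. Hence, by \eqref{eq:par},
\[
\sum_t\Gap(p^t)\le m\sum_j\Delta_j+m^2\Big(\frac{2\beta T}{m}+O(\Lambda)\Big)
=O\Big(n^2m^2\gamma T+\frac{nm^4\Lambda}{\gamma}\Big)=O(\Lambda\mathcal R).
\]
In a block with no active agent, the mixed profile of each round puts mass at least $1-2n\gamma$ on the resting profile. Its gap is then at most $\Delta_j+4mn\gamma$, so the same bound holds for the mixed profiles.

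Finally, an agent's regret on an interval is at most the sum of $\Gap(p^t)$ over that interval. By Lemma~\ref{lem:audit}, every agent has $\sum_Ig_I\le O(\Lambda\mathcal R)+C_1\Lambda^2\mathcal R\le\Theta$ at all times, provided $C$ is large enough. So step~4 is never triggered, and the two processes coincide. \qed

\section{Conclusion}

Bandit no-regret dynamics that converge to Nash equilibrium at a polynomial rate can be run on every network: in polynomial time if it is undirected, and in quasi-polynomial time if it is directed. The NP-hardness of constructing a spanner therefore does not carry over to learning, unless NP has quasi-polynomial-time randomized algorithms. For general congestion games, efficient best responses are not enough. Two questions remain: whether Theorem~\ref{thm:search} holds with polynomial running time, and whether $\sqrt T$ regret can be achieved efficiently on networks with cycles.

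\begin{thebibliography}{99}\small
\bibitem{APY26} I.~Anagnostides, I.~Panageas, J.~Yan. The complexity of Nash equilibrium in network congestion and coordination games. arXiv:2609.33225, 2026.
\bibitem{AK04} B.~Awerbuch, R.~Kleinberg. Adaptive routing with end-to-end feedback: distributed learning and geometric approaches. STOC, 2004.
\bibitem{BS12} S.~Bubeck, A.~Slivkins. The best of both worlds: stochastic and adversarial bandits. COLT, 2012.
\bibitem{CP05} C.~Chekuri, M.~P\'al. A recursive greedy algorithm for walks in directed graphs. FOCS, 2005.
\bibitem{Cui22} Q.~Cui, Z.~Xiong, M.~Fazel, S.~S.~Du. Learning in congestion games with bandit feedback. NeurIPS, 2022.
\bibitem{Dadi24} L.~Dadi, I.~Panageas, S.~Skoulakis, L.~Viano, V.~Cevher. Polynomial convergence of bandit no-regret dynamics in congestion games. arXiv:2401.09628, 2024.
\bibitem{Dong24} J.~Dong, B.~Wang, Y.~Yu. Convergence to Nash equilibrium and no-regret guarantee in (Markov) potential games. AISTATS, 2024.
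\bibitem{FPT04} A.~Fabrikant, C.~Papadimitriou, K.~Talwar. The complexity of pure Nash equilibria. STOC, 2004.
\bibitem{FHW80} S.~Fortune, J.~Hopcroft, J.~Wyllie. The directed subgraph homeomorphism problem. Theoretical Computer Science 10, 1980.
\bibitem{Fre75} D.~Freedman. On tail probabilities for martingales. Annals of Probability 3, 1975.
\bibitem{HHLL18} E.~Hazan, W.~Hu, Y.~Li, Z.~Li. Online improper learning with an approximation oracle. NeurIPS, 2018.
\bibitem{HT73} J.~Hopcroft, R.~Tarjan. Dividing a graph into triconnected components. SIAM Journal on Computing 2, 1973.
\bibitem{KKL09} S.~Kakade, A.~Kalai, K.~Ligett. Playing games with approximation algorithms. SIAM Journal on Computing 39, 2009.
\bibitem{KV05} A.~Kalai, S.~Vempala. Efficient algorithms for online decision problems. Journal of Computer and System Sciences 71, 2005.
\bibitem{Mai25} A.~Maiti, Z.~Fan, K.~Jamieson, L.~Ratliff, G.~Farina. Efficient near-optimal algorithm for online shortest paths in directed acyclic graphs with bandit feedback against adaptive adversaries. COLT, 2025.
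\bibitem{MYAS09} J.~Marden, H.~P.~Young, G.~Arslan, J.~Shamma. Payoff-based dynamics for multiplayer weakly acyclic games. SIAM Journal on Control and Optimization 48, 2009.
\bibitem{MKF26} K.~Michou, M.~Kontalexi, D.~Fotakis. Last-iterate equilibrium learning in symmetric congestion games under semi-bandit feedback. arXiv:2611.34861, 2026.
\bibitem{Pan23} I.~Panageas, S.~Skoulakis, L.~Viano, X.~Wang, V.~Cevher. Semi bandit dynamics in congestion games: convergence to Nash equilibrium and no-regret guarantees. ICML, 2023.
\bibitem{Ros73} R.~Rosenthal. A class of games possessing pure-strategy Nash equilibria. International Journal of Game Theory 2, 1973.
\bibitem{Sav70} W.~Savitch. Relationships between nondeterministic and deterministic tape complexities. Journal of Computer and System Sciences 4, 1970.
\bibitem{Sch03} A.~Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.
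\bibitem{SS12} S.~Shalev-Shwartz. Online learning and online convex optimization. Foundations and Trends in Machine Learning 4, 2012.
\end{thebibliography}

\appendix
\section{Hardness beyond networks: Proof of Theorem~\ref{thm:hard}}

Let $\varphi$ be a Boolean formula on $k\ge3$ variables. The resources are $e_{j,0}$ and $e_{j,1}$ for $j\in[k]$. The strategies are the \emph{pairs} $\{e_{j,0},e_{j,1}\}$, together with the \emph{transversals} $p_x=\{e_{j,x_j}:j\in[k]\}$ for the assignments $x$ that satisfy $\varphi$.

\medskip
\noindent\textbf{Best responses.} Given $c\ge0$, let $x^*$ select a cheapest resource from each pair. Suppose $x$ differs from $x^*$ in two positions. Then $p_x$ contains a most expensive resource from each of two pairs, so it costs at least as much as one of those pairs. It therefore suffices to compare the pairs with the satisfying assignments within Hamming distance one of $x^*$. This takes polynomial time.

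\medskip
\noindent\textbf{Part 1.} Simulate the learner for $T$ rounds, answering $1$ whenever it plays a pair. If it plays a transversal, we have a satisfying assignment.

Suppose $x$ satisfies $\varphi$, and let $c$ be $0$ on $p_x$ and $1$ elsewhere. Every pair costs $1$ under $c$, so the simulation is faithful until the first transversal. A run with no transversal has regret $T$. Hence the simulation finds a satisfying assignment with probability at least $2/3$.

\medskip
\noindent\textbf{Part 2.} Add a resource $e_0$ to every strategy. Add a resource $e_*$ and the \emph{test} strategies $\{e_0,e_*\}$ and $\{e_0,e_*,e_{j,b}\}$. Best responses still take polynomial time. The tests and one pair form a spanner with coefficients $O(k)$.

Suppose the expected regret is at most $R=m^aT^\theta$, where we may take $a\ge2$ and $\theta\ge0$. Put $\epsilon=1/(32\sqrt R)$. Since $\theta<2/3$, there is $T=\mathrm{poly}(m)$ with $\epsilon T\ge4R$.

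In each round, independently, at most one resource has cost $1$ and the others have cost $0$. Resource $e$ is the costly one with probability $\mu_e$, where $\mu_{e_0}=\mu_{e_*}=\frac14$. We consider two kinds of environment:
\begin{itemize}
\item In the \emph{null} environment, every $e_{j,b}$ has $\mu=\epsilon/2$.
\item In \emph{environment $x$}, the resource $e_{j,b}$ has $\mu=0$ if $b=x_j$, and $\mu=\epsilon$ otherwise.
\end{itemize}
These are valid distributions because $k\epsilon\le\frac12$. Every observation is a Bernoulli variable. We simulate the null environment and stop at the first transversal.

In the null environment pairs are optimal, and a test costs at least $\frac18$ more. So the expected number of tests is at most $8R$.

Now suppose $x$ satisfies $\varphi$. A pair has the same distribution in the null environment and in environment $x$. A test contributes at most $2\epsilon^2$ to the Kullback--Leibler divergence between them. By the chain rule, the divergence between the two stopped runs is at most $16R\epsilon^2=1/64$. By Pinsker's inequality their total variation distance is less than $0.1$.

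In environment $x$ the strategy $p_x$ is optimal, and every non-transversal costs at least $\epsilon$ more. So the probability that no transversal is played is at most $R/(\epsilon T)\le\frac14$. The null simulation therefore finds a satisfying assignment with probability at least $0.65$, and $\mathrm{NP}=\mathrm{RP}$. \qed

\end{document}
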